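\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=32truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\chp}{\mathsf{Ch}_p}
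\newcommand{\sphere}{\mathrm{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ep}{\mathcal{E}_p}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\Core}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lamess}{\lambda_{\mathrm{ess},p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\underline{#1}}:}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The min-max principle for the $p$-Laplacian]{The min-max principle for the $p$-Laplacian on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47J10; Secondary 35P30, 46E36, 49J35, 58E05}
\keywords{$p$-Laplacian; metric measure space; Krasnoselskii spectrum; essential spectrum}

\begin{abstract}
We prove the min-max principle for the $p$-Laplacian on metric measure spaces for every $1\le p<\infty$, without assuming that the measure is finite or that the Sobolev embedding is compact.
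If bounded sequences in the Sobolev space have almost everywhere convergent subsequences, then the Krasnoselskii values increase to a Persson type threshold, and every value below the threshold is an eigenvalue with the expected multiplicity.
In particular, a theorem proved by Ambrosio--Honda--Portegies for $p=2$ and by Shimoyama for $p\ge2$ holds in the whole range.
We also show that the principle is false without any hypothesis: there is a compact metric measure space on which, for every $1<p<\infty$, the Krasnoselskii values are finite and diverge, but the $p$-Laplacian has no nonzero eigenvalue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a nonnegative self-adjoint operator, the min-max principle requires no compactness: the min-max values increase to the bottom of the essential spectrum, and those lying below it are eigenvalues, counted with multiplicity~\cite[Theorem~XIII.1]{RS}.
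This paper asks how much of this survives for the $p$-Laplacian on a metric measure space, whose energy is in general neither quadratic nor differentiable.
We prove the principle for all $p\in[1,+\infty)$ under a weak local compactness assumption, and we disprove it for general spaces.

The model case is a smooth bounded domain of $\R^n$ and $1<p<+\infty$.
There, Ljusternik--Schnirelman theory produces a sequence of eigenvalues by replacing the dimension in the Courant--Fischer formula with the Krasnoselskii genus $\gamma$; see~\cite{Le,Struwe}.
The usual proof relies on the $C^1$-regularity of the energy and on the Rellich--Kondrachov theorem.

Now let $(X,\dist)$ be a metric space, and let $\m$ be a Borel measure which is finite on bounded sets.
Let $\chp$ be the $p$-Cheeger energy, $H^{1,p}(X)$ its domain, and $\sphere$ the unit sphere of $L^p(X,\m)$.
The \textit{Krasnoselskii values} are
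\[
    \lambda_{k,p}\coloneqq\inf_{A\in\F_k}\sup_A p\chp,
    \qquad
    \F_k\coloneqq\{A\subset\sphere\mid A\text{ closed and symmetric},\ \gamma(A)\ge k\}.
\]
Suppose for the moment that $\m$ is finite and that $H^{1,p}(X)$ embeds compactly in $L^p(X,\m)$.
Ambrosio--Honda--Portegies~\cite{AHP} used gradient flows to prove that the finite values $\lambda_{k,2}$ are eigenvalues.
They left the case $p\ne2$ open, and they also proposed an extension of their results to $\sigma$-finite measures.
Shimoyama~\cite{Shimoyama} settled the case $p\ge2$ by means of mirror flows.

Without a compact embedding, the closest results concern the Dirichlet problem on open subsets of $\R^n$ with $1<p<+\infty$.
Brasco--Briani--Prinari~\cite{BBP} proved that min-max values below the Poincar\'e constant at infinity are eigenvalues.
Brasco--Briani--Franzina~\cite{BBF} identified this constant with the bottom of a variational essential spectrum, thereby extending Persson's theorem.

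We work with the threshold
\begin{equation}\label{eq:ess}
    \lamess\coloneqq\inf\Bigl\{\liminf_{n\to\infty}p\chp(f_n)\Bigm| f_n\in\sphere,\ f_n\to0\ \m\text{-a.e.}\Bigr\},
\end{equation}
where $\inf\emptyset\coloneqq+\infty$.
It accounts both for mass escaping to infinity and for mass concentrating on small sets.
Our only hypothesis is the following.

\begin{assumption}\label{ass:local}
Every bounded sequence in $H^{1,p}(X)$ has a subsequence which converges $\m$-almost everywhere.
\end{assumption}

It holds, for instance, on all $\mathrm{CD}(K,N)$ spaces with $N<+\infty$, compact or not, and on arbitrary Euclidean open sets with Dirichlet or Neumann conditions; see Example~\ref{ex:local}.

\begin{theorem}\label{thm:main}
Let $1\le p<+\infty$ and let Assumption~\ref{ass:local} hold. Then:
\begin{enumerate}
    \item $\lambda_{k,p}\nearrow\lamess$ as $k\to\infty$.
    \item Every $\lambda_{k,p}<\lamess$ is an eigenvalue of the $p$-Laplacian. More precisely, if
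    \[
        \lambda=\lambda_{k,p}=\dots=\lambda_{k+\ell-1,p}<\lamess,
    \]
    then the set $K_\lambda\subset\sphere$ of normalized eigenfunctions for $\lambda$ is compact in $L^p(X,\m)$, and $\ell\le\gamma(K_\lambda)<+\infty$.
\end{enumerate}
In particular, either $\lambda_{k,p}$ is an eigenvalue or $\lambda_{j,p}=\lambda_{k,p}$ for all $j\ge k$.
\end{theorem}

The strict inequality in (ii) is needed, as in the linear theory: on $\R^n$ all the values $\lambda_{k,p}$ vanish, and $0$ is not an eigenvalue.
A compact embedding implies both Assumption~\ref{ass:local} and $\lamess=+\infty$.
Hence the question of~\cite{AHP} has a positive answer for all exponents, including the endpoint $p=1$.

\begin{corollary}\label{cor:compact}
Let $1\le p<+\infty$, and suppose that $H^{1,p}(X)$ embeds compactly in $L^p(X,\m)$.
Then the conclusion of Theorem~\ref{thm:main}\,\textup{(ii)} holds for every finite $\lambda_{k,p}$.
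\end{corollary}

The proof uses no flow.
Monotonicity of the genus requires only an odd continuous map, and we construct one which lowers the energy by a prescribed amount in a single step (Theorem~\ref{thm:descent}).
This map is a variant of inverse iteration, for which see~\cite{HL}.
It is built by separation and a partition of unity, like the pseudo-gradients of Chang~\cite{Chang81}.
Nonsmooth critical point theory~\cite{Chang81,CDM} has been applied to the Euclidean $1$-Laplacian in~\cite{Chang09,MS}, and Corollary~\ref{cor:compact} is in the spirit of those works.

In the noncompact case we also need the Palais--Smale condition below $\lamess$.
Since $\chp$ need not be strictly convex, the strong local convergence of gradients used in~\cite{BBF} is not available.
We use instead a splitting of concentration-compactness type~\cite{Lions}, and we vary the relative size of the two pieces.

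In view of the linear theory, one would like to remove Assumption~\ref{ass:local}, or at least to replace it with the condition $\lambda_{k,p}\to+\infty$.
Our second result shows that this is impossible, even for $p=2$.

\begin{theorem}\label{thm:counter}
There is a compact metric space $(X,\dist)$ with a Borel probability measure $\m$ of full support such that:
\begin{enumerate}
    \item For every $p\in[1,+\infty)$, all the values $\lambda_{k,p}$ are finite, $0=\lambda_{1,p}<\lambda_{2,p}$, and $\lambda_{k,p}\to+\infty$.
    \item For every $p\in(1,+\infty)$, the $p$-Laplacian has no nonzero eigenvalue.
    \item $\lambda_{2,1}$ is not an eigenvalue of the $1$-Laplacian.
\end{enumerate}
\end{theorem}

The example comes from an energy of $\ell^1$-type on the Wiener space.
Its sublevel sets are not compact, but they have finite genus.
This follows from the hypercontractive argument behind Friedgut's junta theorem~\cite{Friedgut}, in the continuous form due to Austin~\cite{Austin} and Bouyrie~\cite{Bouyrie}.
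On the other hand, a measure preserving flow strictly decreases the energy, and this excludes eigenfunctions as in the virial theorem.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:banach} treats min-max values in an arbitrary Banach space.
Theorems~\ref{thm:main} and~\ref{thm:counter} are proved in Sections~\ref{sec:mms} and~\ref{sec:counter}, respectively.

\section{Preliminaries}\label{sec:prelim}
\subsection{Krasnoselskii genus}
Let $V$ be a real Banach space with unit sphere $\sphere$.
The \textit{genus} $\gamma(A)$ of a closed symmetric set $A\subset V\setminus\{0\}$ is the least $n\ge0$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$.
It is $+\infty$ if there is no such $n$, and it vanishes only for $A=\emptyset$.
We use the following standard facts; see~\cite[Section~II.5]{Struwe}.
\begin{itemize}
    \item If there is an odd continuous map $A\to A'$, then $\gamma(A)\le\gamma(A')$.
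    \item Compact sets have finite genus, and the unit sphere of a $k$-dimensional subspace has genus $k$.
    \item If $\gamma(A)\le n$, there is an odd continuous map $h\colon V\to\R^n$ with no zero on $A$. (Extend by Tietze's theorem and take the odd part.)
\end{itemize}
For $f\in\sphere$ we put
\[
    J(f)\coloneqq\{\sigma\in V^\ast\mid\norm{\sigma}\le1,\ \inner{\sigma}{f}=1\}.
\]
This set is nonempty, convex and weak$^\ast$ compact, and $J(-f)=-J(f)$.
If $f_n\to f$ in $\sphere$ and $\sigma_n\in J(f_n)$, then $\inner{\sigma_n}{f}\to1$. Therefore
\begin{equation}\label{eq:cluster}
    \{\sigma_n\}_{n\ge1}\text{ has a weak$^\ast$ cluster point in }J(f).
\end{equation}

\subsection{Cheeger energy and eigenvalues}
Let $(X,\dist,\m)$ be as in the introduction, let $1\le p<+\infty$, and let $q$ be the conjugate exponent.
We write $\norm{\cdot}_p$ for the $L^p$-norm and
\[
    \lip f(x)\coloneqq\lim_{r\downarrow0}\Lip(f;B_r(x))
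\]
for the asymptotic Lipschitz constant.
Let $\Adm$ be the space of Lipschitz functions with bounded support.
For $f\in L^p(X,\m)$ we set
\begin{equation}\label{eq:N}
    N(f)\coloneqq\inf\Bigl\{\liminf_{n\to\infty}\norm{\lip f_n}_p\Bigm|f_n\in\Adm,\ \norm{f_n-f}_p\to0\Bigr\},
    \qquad\chp\coloneqq\frac1pN^p.
\end{equation}
Then $N$ is a lower semicontinuous seminorm with values in $[0,+\infty]$.
The space $H^{1,p}(X)\coloneqq\{N<+\infty\}$ is normed by $(\norm{f}_p^p+N(f)^p)^{1/p}$.
For $p=1$, $N$ is the total variation and this is a space of $BV$ functions.

\begin{remark}\label{rem:classes}
The proof of Theorem~\ref{thm:main} uses only the following properties of $\Adm$.
It is a linear space of locally Lipschitz functions $f$ with $f,\lip f\in L^p(X,\m)$, and it is stable under the truncations $f\mapsto\max\{-R,\min\{f,R\}\}$ and under multiplication by Lipschitz functions with bounded support.
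The proof is also unchanged if $\lip$ is replaced with the pointwise slope.
Thus the theorem covers the conventions of~\cite{AHP,Shimoyama}.
For an open set $X\subset\R^n$, it covers the Dirichlet problem (take compactly supported Lipschitz functions) and the Neumann problem (take all locally Lipschitz $f$ with $f,\lip f\in L^p$).
\end{remark}

For $V=L^p(X,\m)$ we have $J(f)=\{|f|^{p-2}f\}$ if $p>1$.
If $p=1$, then $J(f)$ consists of all $\sigma\in L^\infty$ with $|\sigma|\le1$ and $\sigma f=|f|$.

\begin{definition}
A function $f\in\sphere$ is a normalized \textit{eigenfunction} of the $p$-Laplacian for the \textit{eigenvalue} $\lambda\in\R$ if $\lambda\sigma\in\partial\chp(f)$ for some $\sigma\in J(f)$.
The set of these functions is denoted by $K_\lambda$.
\end{definition}

\begin{lemma}\label{lem:eigen}
Let $f\in\sphere$, $\nu\coloneqq N(f)<+\infty$ and $\sigma\in J(f)$.
Then $\lambda\sigma\in\partial\chp(f)$ if and only if
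\[
    \lambda=\nu^p\quad\text{and}\quad\nu\inner{\sigma}{u}\le N(u)\text{ for each }u\in L^p(X,\m).
\]
\end{lemma}
\begin{proof}
The inclusion means that
\begin{equation}\label{eq:subgradient}
    N(u)^p\ge\nu^p+p\lambda(\inner{\sigma}{u}-1)\text{ for each }u\in L^p(X,\m).
\end{equation}
Assume this. Taking $u=tf$ and differentiating at $t=1$, we get $\lambda=\nu^p$.
If $\nu>0$, then \eqref{eq:subgradient} gives $\inner{\sigma}{u}\le1$ whenever $N(u)\le\nu$, and the required inequality follows by homogeneity.
If $\nu=0$, it is trivial.
The converse follows from $s^p\ge\nu^p+p\nu^{p-1}(s-\nu)$ with $s=N(u)$.
\end{proof}

\begin{remark}
For $p>1$, $-\Delta_pf$ is defined in~\cite{Shimoyama} as the element of least norm in $\partial\chp(f)$.
If $f\in K_\lambda$, homogeneity gives $\norm{\xi}_q\ge\inner{\xi}{f}=p\chp(f)=\lambda$ for every $\xi\in\partial\chp(f)$.
Hence $f\in\sphere$ belongs to $K_\lambda$ exactly when $\Delta_pf=-\lambda|f|^{p-2}f$.
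\end{remark}

\section{Min-max values of seminorms on Banach spaces}\label{sec:banach}
In this section, $V$ is any real Banach space and $N\colon V\to[0,+\infty]$ is any lower semicontinuous seminorm.
We put $\nu_k\coloneqq\inf_{A\in\F_k}\sup_AN$.
For $0\le a\le b<+\infty$ we define
\begin{align*}
    \sphere^b&\coloneqq\{f\in\sphere\mid N(f)\le b\},\\
    K(a,b)&\coloneqq\{f\in\sphere^b\mid\text{there is }\sigma\in J(f)\text{ with }a\inner{\sigma}{\cdot}\le N\text{ on }V\}.
\end{align*}
These sets are symmetric.
For $\nu\ge0$ and $\eps>0$, we write $K^\eps(\nu)\coloneqq K((\nu-\eps)^+,\nu+\eps)$.
For the seminorm \eqref{eq:N}, we have $\lambda_{k,p}=\nu_k^p$, and Lemma~\ref{lem:eigen} gives
\begin{equation}\label{eq:Klambda}
    K_{\nu^p}=K(\nu,\nu).
\end{equation}
Thus $K^\eps(\nu)$ plays the role of a set of approximate eigenfunctions.

\begin{lemma}\label{lem:closed}
If $f_n\in K(a_n,b_n)$ and $(f_n,a_n,b_n)\to(f,a,b)$, then $f\in K(a,b)$.
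In particular, $K(a,b)$ is closed.
\end{lemma}
\begin{proof}
Lower semicontinuity gives $f\in\sphere^b$.
If $\sigma_n\in J(f_n)$ and $a_n\sigma_n\le N$, then the cluster point $\sigma$ in \eqref{eq:cluster} satisfies $a\sigma\le N$.
\end{proof}

\begin{theorem}[Descent map]\label{thm:descent}
Let $0<a\le b<+\infty$.
There is an odd continuous map
\[
    F\colon\sphere^b\setminus K(a,b)\to\sphere^a.
\]
Moreover, $F$ maps each compact set into a finite-dimensional subspace of $\{N<+\infty\}$.
\end{theorem}
\begin{proof}
For $u\in V$ let
\[
    O_u\coloneqq\{f\in\sphere\mid N(u)<a\inner{\sigma}{u}\text{ for every }\sigma\in J(f)\}.
\]
By \eqref{eq:cluster}, the set $\sphere\setminus O_u$ is closed.

We claim that the sets $O_u$ cover $M\coloneqq\sphere^b\setminus K(a,b)$.
The set $C\coloneqq\{\xi\in V^\ast\mid\xi\le N\}$ is convex and weak$^\ast$ closed.
Since $N$ is sublinear and lower semicontinuous, $N(u)=\sup_{\xi\in C}\inner{\xi}{u}$.
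If $f\in M$, then $C$ is disjoint from the weak$^\ast$ compact convex set $aJ(f)$.
Strict separation in the weak$^\ast$ topology gives $u\in V$ with
\[
    N(u)=\sup_{\xi\in C}\inner{\xi}{u}<a\min_{\sigma\in J(f)}\inner{\sigma}{u},
\]
which proves the claim.

Take a locally finite continuous partition of unity $\{\rho_i\}_i$ on the metric space $M$ with $\emptyset\ne\{\rho_i>0\}\subset O_{u_i}$, and put
\[
    T(f)\coloneqq\sum_i\rho_i(f)u_i-\sum_i\rho_i(-f)u_i.
\]
This map is odd and continuous.
Fix $f\in M$ and $\sigma\in J(f)$.
We have $N(u_i)<a\inner{\sigma}{u_i}$ if $\rho_i(f)>0$, and $N(u_i)<-a\inner{\sigma}{u_i}$ if $\rho_i(-f)>0$.
Consequently
\[
    N(T(f))<a\inner{\sigma}{T(f)}\le a\norm{T(f)}.
\]
Hence $T(f)\ne0$, and $F(f)\coloneqq T(f)/\norm{T(f)}$ belongs to $\sphere^a$.
The last assertion follows from local finiteness.
\end{proof}

\begin{definition}
We say that $(\mathrm{PS})_\nu$ holds if every sequence $f_n\in K^{\eps_n}(\nu)$ with $\eps_n\to0$ has a subsequence converging in $V$.
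\end{definition}

\begin{theorem}\label{thm:abstract}
Suppose that $\nu=\nu_k=\dots=\nu_{k+\ell-1}<+\infty$.
Then $\gamma(K^\eps(\nu))\ge\ell$ for every $\eps>0$.
If $(\mathrm{PS})_\nu$ holds, then $K(\nu,\nu)$ is compact and $\ell\le\gamma(K(\nu,\nu))<+\infty$.
\end{theorem}
\begin{proof}
Let $a\coloneqq(\nu-\eps)^+$ and $b\coloneqq\nu+\eps$, and choose $A\in\F_{k+\ell-1}$ with $A\subset\sphere^b$.
If $a=0$, then $A\subset K(a,b)$ and the first assertion is clear.
So we may suppose that $a>0$ and $n\coloneqq\gamma(K(a,b))<+\infty$.

Take an odd continuous $h\colon V\to\R^n$ with no zero on $K(a,b)$.
The set $B\coloneqq A\cap\{h=0\}$ is closed, symmetric and contained in the domain of the map $F$ of Theorem~\ref{thm:descent}.
Since $\overline{F(B)}\subset\sphere^a$ and $a<\nu_k$, we have
\[
    \gamma(B)\le\gamma\bigl(\overline{F(B)}\bigr)\le k-1.
\]
Take an odd continuous $h'\colon V\to\R^{k-1}$ with no zero on $B$.
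Then $(h,h')$ has no zero on $A$, so $k+\ell-1\le n+k-1$.
This proves the first assertion.

Now assume $(\mathrm{PS})_\nu$.
By Lemma~\ref{lem:closed}, $K(\nu,\nu)$ is compact, so its genus $n'$ is finite.
Take an odd continuous map $V\to\R^{n'}$ with no zero on $K(\nu,\nu)$.
By $(\mathrm{PS})_\nu$ and Lemma~\ref{lem:closed}, it has no zero on $K^\eps(\nu)$ for small $\eps>0$.
Hence $n'\ge\ell$.
\end{proof}

\section{Min-max principle on metric measure spaces}\label{sec:mms}
Throughout this section, $V=L^p(X,\m)$ with $1\le p<+\infty$, and $N$ is given by \eqref{eq:N}.

\begin{example}\label{ex:local}
Suppose that $X$ is covered by countably many bounded Borel sets $B$ such that the restriction $H^{1,p}(X)\to L^1(B,\m)$ is compact.
Then Assumption~\ref{ass:local} holds by a diagonal argument.
This applies to both problems on Euclidean open sets described in Remark~\ref{rem:classes}.
It also applies to locally doubling spaces with a weak local $(1,p)$-Poincar\'e inequality~\cite[Section~8]{HK}, and hence to all $\mathrm{CD}(K,N)$ spaces of finite dimension~\cite{Sturm,Rajala}.
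\end{example}

We shall use the Brezis--Lieb lemma~\cite{BL}: if $\{f_n\}_{n\ge1}$ is bounded in $L^p$ and $f_n\to f$ a.e., then $f\in L^p$ and
\begin{equation}\label{eq:BL}
    \norm{f_n}_p^p-\norm{f_n-f}_p^p\to\norm{f}_p^p.
\end{equation}

\subsection{Splitting of bounded sequences}
Fix $x_0\in X$, and put $r\coloneqq\dist(\cdot,x_0)$ and $\chi_j\coloneqq\min\{1,(j+1-r)^+\}$ for $j\in\N$.

\begin{lemma}\label{lem:split}
Let $f_n\in\Adm$ satisfy $\norm{f_n}_p^p+\norm{\lip f_n}_p^p\le C$ and $f_n\to f$ a.e.
Along a subsequence, there are decompositions $f_n=v_n+g_n$ in $\Adm$, Borel sets $G_n$ and functions $e_n\ge0$ such that:
\begin{enumerate}
    \item $v_n\to f$ and $e_n\to0$ in $L^p$, while $g_n\to0$ and $\one_{G_n}\to0$ a.e.
    \item $\lip v_n\le\one_{X\setminus G_n}\lip f_n+e_n$ and $\lip g_n\le\one_{G_n}\lip f_n+e_n$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R_n\in[n,n+1]$ with $\m(\{|f_i|=R_n\})=0$ for all $i$, and let $T_n$ be the truncation at the levels $\pm R_n$.
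For fixed $n$, dominated convergence gives $T_nf_i\to T_nf$ in $L^p(\{r\le2n\})$ as $i\to\infty$.
Passing to a subsequence of $\{f_i\}_{i\ge1}$, we may therefore assume that
\[
    \norm{T_nf_n-T_nf}_{L^p(\{r\le2n\})}\le1/n.
\]
The annuli $A_j\coloneqq\{j\le r\le j+1\}$ with $n\le j<2n$ cover each point at most twice.
Thus one of them, with index $j=j(n)$, satisfies
\[
    \int_{A_j}\bigl(|f_n|^p+(\lip f_n)^p\bigr)\dd\m\le\frac{2C}{n}.
\]
We define
\begin{align*}
    v_n&\coloneqq\chi_jT_nf_n,& G_n&\coloneqq\{r>j\}\cup\{|f_n|>R_n\},\\
    g_n&\coloneqq f_n-v_n,& e_n&\coloneqq\one_{A_j}(2\lip f_n+|f_n|).
\end{align*}
Then $\norm{v_n-f}_p\le1/n+\norm{\chi_jT_nf-f}_p\to0$ and $\norm{e_n}_p\to0$.
Since $f$ is finite a.e., almost every point lies in only finitely many $G_n$.
Also $g_n=0$ outside $G_n$, so (i) holds.

On the open set $\{r<j,\ |f_n|<R_n\}$ we have $v_n=f_n$ and $g_n=0$.
On the open subsets $\{r<j,\ |f_n|>R_n\}$ and $\{r>j+1\}$ of $G_n$, the function $v_n$ is locally constant.
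On $A_j$, the Leibniz rule bounds both $\lip v_n$ and $\lip g_n$ by $e_n$.
These sets cover $X$ up to a null set, which gives (ii).
\end{proof}

\subsection{Palais--Smale condition below the threshold}
\begin{proposition}\label{prop:PS}
Let Assumption~\ref{ass:local} hold.
If $\nu\ge0$ and $\lambda\coloneqq\nu^p<\lamess$, then $(\mathrm{PS})_\nu$ holds.
\end{proposition}
\begin{proof}
Let $u_n\in K^{\eps_n}(\nu)$ with $\eps_n\to0$, and take $\sigma_n\in J(u_n)$ with
\begin{equation}\label{eq:approx}
    (\nu-\eps_n)^+\inner{\sigma_n}{u}\le N(u)\text{ for each }u\in L^p(X,\m).
\end{equation}
We pass to subsequences without relabeling.
By Assumption~\ref{ass:local}, $u_n\to f$ a.e.
By \eqref{eq:BL},
\[
    \norm{u_n-f}_p^p\to\theta\coloneqq1-\norm{f}_p^p\in[0,1],
\]
so we have to show that $\theta=0$.

Choose $f_n\in\Adm$ with $\norm{f_n-u_n}_p\le2^{-n}$ and $\norm{\lip f_n}_p\le\nu+\eps_n+2^{-n}$.
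Then $f_n\to f$ a.e., and Lemma~\ref{lem:split} provides $v_n,g_n,G_n,e_n$.
We have $\norm{g_n}_p^p\to\theta$, and we may assume that
\[
    \int_{G_n}(\lip f_n)^p\dd\m\to\beta\in[0,\lambda].
\]
Next, $\inner{\sigma_n}{f}\to\norm{f}_p^p$.
For $p>1$ this holds because $\sigma_n$ is bounded in $L^q$ and converges a.e., hence weakly, to $|f|^{p-2}f$.
For $p=1$ it holds by dominated convergence, because $\sigma_nf\to|f|$ a.e.
Since $v_n\to f$ in $L^p$ and $\inner{\sigma_n}{f_n}\to1$, we obtain
\[
    \inner{\sigma_n}{v_n}\to1-\theta,\qquad\inner{\sigma_n}{g_n}\to\theta.
\]

For $t>0$, Lemma~\ref{lem:split}\,(ii) gives
\[
    N(v_n+tg_n)\le\Bigl(\norm{\lip f_n}_p^p+(t^p-1)\int_{G_n}(\lip f_n)^p\dd\m\Bigr)^{1/p}+(1+t)\norm{e_n}_p.
\]
We insert $u=v_n+tg_n$ in \eqref{eq:approx} and let $n\to\infty$. This yields
\[
    \lambda(1-\theta+t\theta)^p\le\lambda+(t^p-1)\beta\text{ for each }t>0.
\]
Equality holds at $t=1$, so the derivatives of the two sides agree there.
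That is, $\beta=\lambda\theta$.

If $\theta>0$, then $g_n/\norm{g_n}_p\in\sphere$ tends to $0$ a.e., and Lemma~\ref{lem:split}\,(ii) gives
\[
    \lamess\le\liminf_{n\to\infty}\frac{N(g_n)^p}{\norm{g_n}_p^p}\le\frac{\beta}{\theta}=\lambda.
\]
This contradicts the hypothesis, and so $\theta=0$.
\end{proof}

\subsection{Limit of the Krasnoselskii values}
\begin{proposition}\label{prop:limit}
We have $\lambda_{k,p}\le\lamess$ for every $k$.
Under Assumption~\ref{ass:local}, $\lambda_{k,p}\to\lamess$.
\end{proposition}
\begin{proof}
\textbf{\underline{Upper bound}}:
We may assume that $\lamess<+\infty$.
It suffices to prove the following for every $k\ge0$ and every $\Lambda>\lamess$: there is a $k$-dimensional subspace $L\subset\Adm$ on which $\norm{\cdot}_p$ is a norm and $\norm{\lip u}_p^p\le\Lambda\norm{u}_p^p$.
We argue by induction on $k$, the case $k=0$ being trivial.

Let $\Lambda'>\Lambda>\lamess$, and let $L$ be such a subspace for $(k,\Lambda)$.
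By \eqref{eq:ess} and \eqref{eq:N}, there are $f_n\in\Adm$ with $f_n\to0$ a.e., $\norm{f_n}_p\to1$ and $\norm{\lip f_n}_p^p\le\Lambda$.
Apply Lemma~\ref{lem:split}.
Here $v_n\to0$ in $L^p$, so $\norm{g_n}_p\to1$.
For $u\in L$ and $t\in\R$ we have
\[
    \lip(u+tg_n)\le\one_{X\setminus G_n}\lip u+|t|\one_{G_n}\lip f_n+\bigl(\one_{G_n}\lip u+|t|e_n\bigr),
\]
and the term in parentheses tends to $0$ in $L^p$.
Together with \eqref{eq:BL}, this shows that
\[
    \lim_{n\to\infty}\norm{u+tg_n}_p=1,\qquad\limsup_{n\to\infty}\norm{\lip(u+tg_n)}_p^p\le\Lambda
\]
at each point of the compact set $\{(u,t)\in L\times\R\mid\norm{u}_p^p+|t|^p=1\}$.
Both $\norm{u+tg_n}_p$ and $\norm{\lip(u+tg_n)}_p$ are Lipschitz in $(u,t)$ uniformly in $n$, so these relations hold uniformly on that set.
For large $n$, the space $L+\R g_n$ therefore has the required properties for $(k+1,\Lambda')$.

\step{Lower bound}
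Let $b\ge0$ satisfy $b^p<\lamess$, and let $\widetilde\m$ be a finite measure with the same null sets as $\m$.
The map $f\mapsto\tanh f$ is odd and continuous from $L^p(X,\m)$ to $L^1(X,\widetilde\m)$.
By Assumption~\ref{ass:local}, the image of $\sphere^b$ has compact closure.
By \eqref{eq:ess}, this closure does not contain $0$.
Hence $\gamma(\sphere^b)<+\infty$, and $\lambda_{k,p}\ge b^p$ for all $k>\gamma(\sphere^b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:limit}.
Part (ii) follows from Theorem~\ref{thm:abstract}, Proposition~\ref{prop:PS} and \eqref{eq:Klambda}.
\end{proof}

\begin{remark}
In~\cite{AHP,BBP}, the sets in $\F_k$ are required to be compact in $L^p$ or in the Sobolev space.
Theorem~\ref{thm:main} holds for these variants with the same proof.
Indeed, the set $F(B)$ in the proof of Theorem~\ref{thm:abstract} is then a compact subset of a finite-dimensional subspace of $H^{1,p}(X)$, and so are the spheres used in Proposition~\ref{prop:limit}.
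\end{remark}

\begin{remark}
If the restriction $H^{1,p}(X)\to L^p(B,\m)$ is compact for every ball $B$, then $\lamess$ is given by Persson's formula
\[
    \lamess=\sup_{R>0}\,\inf\bigl\{\norm{\lip f}_p^p\bigm|f\in\Adm\cap\sphere,\ f=0\text{ on }B_R(x_0)\bigr\}.
\]
The inequality $\le$ is immediate.
For the other one, let $f_n\in\Adm$ be as in the proof of Proposition~\ref{prop:limit}.
Then $f_n\to0$ in $L^p$ on every ball, so it suffices to normalize $(1-\chi_j)f_n$ for a fixed $j>R$.
In particular, for the Euclidean Dirichlet problem, $\lamess$ is the threshold of~\cite{BBP,BBF}.
\end{remark}

\section{A compact space without nonzero eigenvalues}\label{sec:counter}
We now prove Theorem~\ref{thm:counter}.
We first define an energy on the Wiener space and identify it with a Cheeger energy.
Then we study its min-max values and its eigenfunctions.

\subsection{An energy on the Wiener space}
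Let $\Omega\coloneqq\{\omega\in C(\R)\mid\omega(0)=0\}$, with the topology of locally uniform convergence.
Let $\mu$ be the law of two-sided Brownian motion, which has full support.
The flow $\Theta_t\omega\coloneqq\omega(\cdot+t)-\omega(t)$ preserves $\mu$, and we write $U_tf\coloneqq f\circ\Theta_t$.

Let $\Hil\coloneqq L^2(\R)$, and let $W(h)$ be the Wiener integral of $h\in\Hil$.
For $h\in C_c^\infty(\R)$ we use the continuous version $W(h)(\omega)=-\int h'\omega\dd x$, which satisfies $U_tW(h)=W(h(\cdot-t))$.
Consider the averaged cylinder functions
\begin{equation}\label{eq:average}
    F_\rho\coloneqq\int_\R\rho(t)\,U_tF\dd t,\qquad F=\phi(W(h_1),\dots,W(h_n)),
\end{equation}
where $\rho,h_1,\dots,h_n\in C_c^\infty(\R)$ and $\phi$ is smooth and bounded with all derivatives bounded.
Let $\Core$ be the algebra of all smooth functions of finitely many functions of the form \eqref{eq:average}.
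Its elements are bounded and continuous.
It is invariant under $U_t$, and it is dense in $L^p(\mu)$ for every $p<+\infty$, since cylinder functions are dense and $\rho$ may approximate a Dirac mass.

For $f\in\Core$, let $Zf\coloneqq\frac{\mathrm d}{\mathrm dt}\big|_{t=0}U_tf$, and let $Df=(D_xf)_{x\in\R}$ be the Malliavin derivative.
Both operators obey the chain rule.
With $F^j\coloneqq(\partial_j\phi)(W(h_1),\dots,W(h_n))$, we have
\[
    ZF_\rho=F_{-\rho'},\qquad D_xF_\rho=\sum_{j=1}^n\int_\R\rho(t)h_j(x-t)\,U_tF^j\dd t.
\]
These formulas show that $Zf$, $D_xf$ and $\partial_xD_xf$ belong to $\Core$ for each $f\in\Core$ and $x\in\R$.
They also show that $x\mapsto D_xf(\omega)$ is smooth, with support and derivatives bounded uniformly in $\omega$, and that
\begin{equation}\label{eq:covariance}
    ZU_tf=U_tZf,\qquad D_xU_tf=U_tD_{x-t}f.
\end{equation}

Using the strictly decreasing weight $c(x)\coloneqq2-\tanh x\in(1,3)$, we define
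\[
    \Gamma(f)\coloneqq|Zf|+\int_\R c(x)\bigl(|D_xf|+|\partial_xD_xf|\bigr)\dd x\quad\text{for }f\in\Core.
\]
Thus $\Gamma(f)$ is the pointwise norm of the bounded continuous map $\nabla f\coloneqq(Zf,Df)$, which takes values in the separable Banach space $Y\coloneqq\R\times W^{1,1}(\R)$ with a weighted norm.
Approximating the integral by Riemann sums and $|s|$ by $\sqrt{s^2+\eps}$, we see that
\begin{equation}\label{eq:uniform}
    \Gamma(f)\text{ is a uniform limit of elements of }\Core.
\end{equation}
For $f\in L^p(\mu)$ we put
\[
    \Ep(f)\coloneqq\inf\Bigl\{\liminf_{n\to\infty}\norm{\Gamma(f_n)}_p^p\Bigm|f_n\in\Core,\ \norm{f_n-f}_p\to0\Bigr\}.
\]

\subsection{Realization as a Cheeger energy}
The distance below is defined by functions with $\Gamma\le1$, as for the intrinsic distance of a Dirichlet form; compare~\cite{AGS}.
We truncate it in order to obtain a compact space.

\begin{proposition}\label{prop:realize}
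There are a compact metric space $(X,\dist)$ and a continuous map $\iota\colon\Omega\to X$ with dense image such that the following holds for $\m\coloneqq\iota_\#\mu$ and every $p\in[1,+\infty)$.
The map $F\mapsto F\circ\iota$ is an isometry of $L^p(X,\m)$ onto $L^p(\mu)$, and
\[
    p\chp(F)=\Ep(F\circ\iota)\text{ for each }F\in L^p(X,\m).
\]
\end{proposition}
\begin{proof}
\textbf{\underline{Construction}}:
By separability, there is a countable set $\Core_0\subset\Core$ such that the pairs $(f,\nabla f)$ with $f\in\Core_0$ are dense among those with $f\in\Core$ in the norm of $L^p(\mu;\R\times Y)$.
We can arrange this for every integer $p$, and hence for every $p<+\infty$.
For $f\in\Core_0$ and $j\in\N$, use \eqref{eq:uniform} to choose $w=w_{f,j}\in\Core$ with
\[
    \Gamma(f)+1/j\le w\le\Gamma(f)+2/j.
\]
For $M\in\N$ and $\alpha\in\mathbb Q$, consider
\begin{equation}\label{eq:sine}
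    y\coloneqq\frac{\sin(Mf+\alpha)}{Mw}\in\Core,\qquad\text{for which}\quad
    \Gamma(y)\le\frac{\Gamma(f)}{w}+\frac{j^2\Gamma(w)}{M}.
\end{equation}
Since $\sup\Gamma(f)/w<1$, we have $|y|\le1$ and $\Gamma(y)\le1$ whenever $M\ge M_0(f,j)$.

Let $\{y_n\}_{n\ge1}$ enumerate all these functions with $M\ge M_0(f,j)$, together with one positive multiple of each $f\in\Core_0$ and of each $w_{f,j}$.
We choose the multiples so small that $|y_n|\le1$ and $\Gamma(y_n)\le1$ for all $n$.
The distance
\[
    \dist(z,z')\coloneqq\sup_{n\ge1}\min\{|z_n-z_n'|,1/n\}
\]
induces the product topology on $\R^\N$.
Put $\iota\coloneqq(y_n)_{n\ge1}$ and $X\coloneqq\overline{\iota(\Omega)}\subset[-1,1]^\N$.
Then $X$ is compact, and each coordinate $z_n$ is Lipschitz on $X$ with $\lip z_n\le1$.
For $f$ and $w$ as above, we have $f=\bar f\circ\iota$ and $w=\bar w\circ\iota$, where $\bar f$ and $\bar w$ are multiples of coordinates.
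Since $\Core_0$ is dense in $L^p(\mu)$, the isometry $F\mapsto F\circ\iota$ is onto.

\step{$p\chp\le\Ep$}
Let $y_n$ be the function in \eqref{eq:sine}.
By continuity, $\sin(M\bar f+\alpha)=M\bar wz_n$ and $|z_n|\le j/M$ on $X$.
The chain rule $\lip(\varphi\circ\bar f)=|\varphi'(\bar f)|\lip\bar f$ for $\varphi\in C^1(\R)$ and the Leibniz rule give
\[
    |\cos(M\bar f+\alpha)|\lip\bar f\le\bar w+\frac jM\lip\bar w.
\]
We take the supremum over $\alpha$, and then let $M\to\infty$ and $j\to\infty$.
This yields $(\lip\bar f)\circ\iota\le\Gamma(f)$, and so $p\chp(\bar f)\le\norm{\Gamma(f)}_p^p$ for $f\in\Core_0$.
The choice of $\Core_0$ and the lower semicontinuity of $\chp$ give the claim.

\step{$\Ep\le p\chp$}
Let $F$ be Lipschitz on $X$.
By~\cite[Theorem~1.1]{DGP}, a Lipschitz function on a subset of a metric space has a Lipschitz extension with the same asymptotic Lipschitz constant at each point of the subset.
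We extend $F$ to $(\R^\N,\dist)$ in this way.

Let $\pi_n$ be the projection onto $\R^n\times\{0\}\subset\R^\N$, and let $\eta_n$ be a smooth probability density supported in $[-1/n,1/n]^n$.
Put
\[
    F_n(z)\coloneqq\int_{\R^n}F(\pi_nz+\zeta)\,\eta_n(\zeta)\dd\zeta.
\]
This is a smooth function of $z_1,\dots,z_n$, so $F_n\circ\iota\in\Core$.
The maps $z\mapsto\pi_nz+\zeta$ are $1$-Lipschitz and move each point by at most $1/n$.
Hence $F_n\to F$ uniformly, and
\[
    \Gamma(F_n\circ\iota)(\omega)\le\sum_{i=1}^n\Bigl|\frac{\partial F_n}{\partial z_i}(\iota(\omega))\Bigr|\le\Lip\bigl(F;B_{2/n}(\iota(\omega))\bigr).
\]
Dominated convergence gives $\Ep(F\circ\iota)\le\int_X(\lip F)^p\dd\m$.
The claim follows from the lower semicontinuity of $\Ep$.
\end{proof}

The measure $\m$ has full support, because $\mu$ does.
From now on we identify $L^p(X,\m)$ with $L^p(\mu)$, so that $N^p=\Ep$.

\subsection{Divergence of the Krasnoselskii values}
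Let $\{\psi_i\}_{i\ge1}$ be the orthonormal basis of $\Hil$ formed by the functions $\one_{[k,k+1)}$, $k\in\mathbb Z$, and the Haar functions of the dyadic intervals of length at most $1$.
If $\psi_i$ is the Haar function of an interval $I$ of length $2^{-j}$, then $|\inner{h}{\psi_i}|\le2^{-j/2}\int_I|h'|\dd x$.
Summing, we get $\sum_i|\inner{h}{\psi_i}|\le4\int(|h|+|h'|)\dd x$.
With $\partial_if\coloneqq\inner{Df}{\psi_i}$, it follows that
\begin{equation}\label{eq:l1}
    \norm{Df}_\Hil\le\sum_i|\partial_if|\le4\Gamma(f)\text{ for each }f\in\Core.
\end{equation}

The variables $W(\psi_i)$ are independent standard Gaussians.
For $u\in L^2(\mu)$, let $\hat u(\alpha)$ denote its coefficients in the corresponding orthonormal basis of Hermite polynomials, indexed by finitely supported multi-indices $\alpha$.
The Ornstein--Uhlenbeck semigroup $P_\tau$ multiplies $\hat u(\alpha)$ by $\e^{-\tau|\alpha|}$, and it is a contraction on every $L^r(\mu)$.
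We recall some classical facts, for which see~\cite{Bogachev,Ledoux}.
For $\tau>0$ and bounded $u$ in the Malliavin--Sobolev space $\mathbb D^{1,2}$,
\begin{gather}
    \norm{\partial_iu}_2^2=\sum_\alpha\alpha_i\hat u(\alpha)^2,\quad
    \partial_iP_\tau u=\e^{-\tau}P_\tau\partial_iu,\quad
    \norm{\partial_iP_\tau u}_\infty\le\tau^{-1/2}\norm{u}_\infty,\label{eq:OU}\\
    \norm{u-P_\tau u}_1\le2\sqrt\tau\int\norm{Du}_\Hil\dd\mu.\label{eq:pseudo}
\end{gather}
Nelson's hypercontractivity theorem states that
\begin{equation}\label{eq:hyper}
    \norm{P_\tau g}_2\le\norm{g}_r\quad\text{for }r=1+\e^{-2\tau}\text{ and }g\in L^r(\mu).
\end{equation}
Finally, let $\mathcal I$ be the Gaussian isoperimetric profile, and put $\eta(\eps)\coloneqq\eps/\mathcal I(\eps)$, which tends to $0$ as $\eps\downarrow0$.
Let $g\in\mathbb D^{1,2}$ be bounded and nonnegative, with $\mu(\{g>0\})\le\eps\le1/2$.
The Gaussian isoperimetric inequality and the coarea formula give $\int g\dd\mu\le\eta(\eps)\int\norm{Dg}_\Hil\dd\mu$.
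Applying this to $g^p$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:isop}
    \norm{g}_p\le p\,\eta(\eps)\norm{Dg}_{L^p(\mu;\Hil)}.
\end{equation}

The next lemma is a form of the junta theorem, and its proof follows the scheme of~\cite{Friedgut,Austin,Bouyrie}.

\begin{lemma}\label{lem:coefficient}
For each $p\in[1,+\infty)$ and $b\ge0$ there is $\delta>0$ such that, for every $f\in\sphere^b$, the function $u\coloneqq\tanh f$ satisfies $\sup_\alpha|\hat u(\alpha)|\ge2\delta$.
\end{lemma}
\begin{proof}
The map $f\mapsto\tanh f$ is continuous from $L^p(\mu)$ to $L^2(\mu)$.
So it suffices to treat $f\in\Core\cap\sphere$ with $\norm{\Gamma(f)}_p\le b+1$.
Put $C\coloneqq4(b+1)$.
All constants chosen below depend only on $p$ and $b$.

The function $g\coloneqq(|f|-1/2)^+$ satisfies $\norm{g}_p\ge1/2$ and, by \eqref{eq:l1}, $\norm{Dg}_{L^p(\mu;\Hil)}\le C$.
Hence \eqref{eq:isop} bounds $\mu(\{|f|>1/2\})$ from below.
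Consequently $\norm{u}_2\ge4a$ for some constant $a>0$.

Let $I_i\coloneqq\norm{\partial_iu}_1$, so that $\sum_iI_i\le C$ by \eqref{eq:l1}.
Since $|u|\le1$, \eqref{eq:pseudo} allows us to fix $\tau\in(0,1)$ such that $v\coloneqq P_{2\tau}u$ satisfies
\[
    \norm{u-v}_2^2\le2\norm{u-v}_1\le4C\sqrt{2\tau}\le a^2.
\]
Thus $\sum_\alpha\hat v(\alpha)^2\ge9a^2$.
With $r\coloneqq1+\e^{-2\tau}<2$, \eqref{eq:OU} and \eqref{eq:hyper} give
\[
    \norm{\partial_iv}_2\le\norm{\partial_iP_\tau u}_r
    \le\norm{\partial_iP_\tau u}_\infty^{1-1/r}\norm{\partial_iP_\tau u}_1^{1/r}
    \le\tau^{-1/2}I_i^{1/r}.
\]
Choose $\kappa>0$ with $C\tau^{-1}\kappa^{2/r-1}\le a^2$, and $n\in\N$ with $\e^{-4\tau n}\le a^2$.
The set $\Lambda\coloneqq\{i\mid I_i>\kappa\}$ has at most $C/\kappa$ elements, and $\sum_{i\notin\Lambda}\norm{\partial_iv}_2^2\le a^2$.

By the first identity in \eqref{eq:OU}, the multi-indices not supported in $\Lambda$ contribute at most $a^2$ to $\sum_\alpha\hat v(\alpha)^2$.
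Those with $|\alpha|>n$ also contribute at most $a^2$.
At most $(n+1)^{C/\kappa}$ multi-indices remain.
One of them therefore satisfies
\[
    |\hat u(\alpha)|\ge|\hat v(\alpha)|\ge a(n+1)^{-C/(2\kappa)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\,\textup{(i)}]
The space $\Core$ is infinite-dimensional and contains the constants.
Hence every $\lambda_{k,p}$ is finite, and $\lambda_{1,p}=0$.

For $f\in\Core$ with median $s$, we apply \eqref{eq:isop} to the positive and negative parts of $f-s$.
By \eqref{eq:l1} and approximation, this gives $\norm{f-\int f\dd\mu}_p\le C_pN(f)$ for all $f\in L^p(\mu)$.
If $b<1/C_p$, the odd map $f\mapsto\int f\dd\mu$ thus has no zero on $\sphere^b$.
Hence $\lambda_{2,p}>0$.

It remains to prove that $\gamma(\sphere^b)<+\infty$ for every $b\ge0$.
Let $\delta$ be as in Lemma~\ref{lem:coefficient}, and let $n\coloneqq\lceil\delta^{-2}\rceil$.
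For $f\in\sphere^b$ and $u=\tanh f$, put
\[
    a_\alpha(f)\coloneqq\sgn(\hat u(\alpha))\,(|\hat u(\alpha)|-\delta)^+.
\]
At least one of these numbers is nonzero, and at most $n$ are, because $\norm{u}_2\le1$.
Fix distinct numbers $t_\alpha\in(0,1)$, and define the odd map
\[
    h(f)\coloneqq\sum_\alpha a_\alpha(f)\,(1,t_\alpha,\dots,t_\alpha^{n-1})\in\R^n.
\]
It is continuous, since
\[
    \sum_\alpha|a_\alpha(f)-a_\alpha(g)|\le\sqrt{2n}\,\norm{\tanh f-\tanh g}_2\text{ for each }f,g\in\sphere^b.
\]
It has no zero, since any $n$ of the vectors $(1,t_\alpha,\dots,t_\alpha^{n-1})$ form an invertible Vandermonde matrix.
Therefore $\gamma(\sphere^b)\le n$.
\end{proof}

\subsection{Absence of eigenfunctions}
\begin{lemma}\label{lem:virial}
Let $1\le p<+\infty$, and let $f\in L^p(\mu)$ be nonconstant with $\Ep(f)<+\infty$.
Then there is $\beta>0$ such that
\[
    \norm{U_tf-f}_p\le t\,\Ep(f)^{1/p}\quad\text{and}\quad\Ep(U_tf)\le\Ep(f)-\beta t\quad\text{for each }t\in(0,1].
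\]
\end{lemma}
\begin{proof}
Take $f_n\in\Core$ with $f_n\to f$ in $L^p(\mu)$ and $\norm{\Gamma(f_n)}_p^p\to\Ep(f)$.
The first inequality follows from $\norm{U_tf_n-f_n}_p\le t\norm{Zf_n}_p$.

Let $\vartheta(x)\coloneqq\min_{[x,x+1]}|c'|\in(0,1]$, and put $Q(g)\coloneqq\int\vartheta(x)|D_xg|\dd x$ for $g\in\Core$.
By \eqref{eq:covariance},
\[
    \Gamma_t(g)\coloneqq U_{-t}\Gamma(U_tg)=|Zg|+\int_\R c(x+t)\bigl(|D_xg|+|\partial_xD_xg|\bigr)\dd x.
\]
For $t\in(0,1]$ we thus have $\Gamma(g)\ge\Gamma_t(g)+tQ(g)$ and $\Gamma_t(g)\ge Q(g)$.
It follows that $\Gamma(g)^p\ge\Gamma_t(g)^p+tQ(g)^p$.
We integrate this inequality for $g=f_n$ and use the invariance of $\mu$.
Since $U_tf_n\to U_tf$, the second inequality holds with
\[
    \beta\coloneqq\liminf_{n\to\infty}\norm{Q(f_n)}_p^p.
\]

Suppose that $\beta=0$.
Each $\psi_i$ is bounded with compact support, so $|\partial_ig|\le C_iQ(g)$ for $g\in\Core$.
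Along a subsequence, $u_n\coloneqq\tanh f_n$ therefore satisfies $\partial_iu_n\to0$ in $L^1(\mu)$ for every $i$, and $u_n\to u\coloneqq\tanh f$ in $L^2(\mu)$.
Then $\partial_iP_1u_n=\e^{-1}P_1\partial_iu_n$ tends to $0$ in $L^1(\mu)$.
It also tends to $\partial_iP_1u$ in $L^2(\mu)$, because $\partial_iP_1$ is bounded on $L^2(\mu)$.
So $\partial_iP_1u=0$ for every $i$, and \eqref{eq:OU} gives $\hat u(\alpha)=0$ for all $\alpha\ne0$.
This means that $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\,\textup{(ii)} and \textup{(iii)}]
Let $f\in K_\lambda$ with $\lambda>0$.
By Lemma~\ref{lem:eigen}, $\Ep(f)=\lambda$ and there is $\sigma\in J(f)$ such that
\begin{equation}\label{eq:calibration}
    \lambda|\inner{\sigma}{u}|^p\le\Ep(u)\text{ for each }u\in L^p(\mu).
\end{equation}
In particular $f$ is nonconstant, and Lemma~\ref{lem:virial} applies.

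\step{The case $p>1$}
The $L^p$-norm is Fr\'echet differentiable at $f$ with derivative $\sigma$.
Since $\norm{U_tf-f}_p=O(t)$, we have $1=\norm{U_tf}_p=\inner{\sigma}{U_tf}+o(t)$ as $t\downarrow0$.
Hence \eqref{eq:calibration} gives
\[
    \lambda+o(t)\le\Ep(U_tf)\le\lambda-\beta t,
\]
which is impossible for small $t>0$.

\step{The case $p=1$}
Taking $u=1$ in \eqref{eq:calibration}, we get $\int\sigma\dd\mu=0$.
Thus
\[
    \norm{U_1f+s}_1=\norm{f+s}_1\ge\inner{\sigma}{f+s}=1\text{ for each }s\in\R.
\]
Every unit vector $tU_1f+s$ of the two-dimensional space spanned by $U_1f$ and $1$ therefore has $|t|\le1$.
Its energy is at most $\mathcal E_1(U_1f)\le\lambda-\beta$.
Consequently $\lambda_{2,1}<\lambda$ for every positive eigenvalue $\lambda$.
Since $\lambda_{2,1}>0$, it is not an eigenvalue.
\end{proof}

\end{document}
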